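\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Hinf}{H^\infty}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title{Preduals of $H^\infty$ on Infinite Dimensional Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_X$ be the open unit ball of an infinite dimensional complex $L_p$ space.
We prove that $\Hinf(B_X)$ has a strongly unique isometric predual exactly when $1\le p<\infty$.
Uniqueness also holds for the Schatten classes, for every space whose modulus of smoothness
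has power type, and for a suitable equivalent norm on any separable space.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Ando \cite{Ando} proved in 1978 that $\Hinf$ of the unit disk is the dual of only one Banach space.
This is the function theoretic counterpart of the theorems of Grothendieck and Sakai
on $L_\infty$ and von Neumann algebras.
It has been carried over to finitely connected plane domains by Ravichandran and Yavuz \cite{RY},
to finite subdiagonal algebras by Ueda \cite{Ueda},
to free semigroup algebras by Davidson and Wright \cite{DW},
and to quotients of the noncommutative analytic Toeplitz algebras by Kennedy and Yang \cite{KY}.
The general theory is surveyed in \cite{Go}.

We are concerned with infinitely many commuting variables.
Let $X$ be a complex Banach space, and let $\Hinf(B_X)$ be the algebra of bounded holomorphic
functions on its open unit ball.
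Mujica \cite{Mu} showed that the point evaluations span a predual $G^\infty(B_X)$.
This space linearizes bounded holomorphic maps just as the Lipschitz-free space linearizes
Lipschitz maps, and the two theories run in parallel \cite{ADGM}.
On the Lipschitz side, uniqueness of the predual was recently established by
Aliaga, C\'uth and Vico \cite{ACV}.
Is Mujica's space the only predual of $\Hinf(B_X)$?
As far as we know, a positive answer was not available for any infinite dimensional $X$,
not even for Hilbert space.

Here we settle this question for the $L_p$ spaces.
If $X=L_p(\mu)$ is infinite dimensional, then Mujica's space is the only predual
precisely when $1\le p<\infty$.
The answer is also positive for the Schatten classes, including the trace class, and for
every space whose modulus of smoothness satisfies a Dini condition.
The latter family contains all subspaces and quotients of noncommutative $L_p$ spaces for $1<p<\infty$.
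(It also contains the Euclidean spaces, a case raised in \cite{DW}.)
Moreover every separable space, and every space with the Radon--Nikodym property,
can be renormed so that the answer is positive.
The negative examples, such as $L_\infty$ and $c_0$, come from a known construction \cite{CCG,LZ}.
We do not decide the question for an arbitrary norm on a reflexive space.

There are two arguments.
For smooth spaces, we use Leibenson's solution of Gleason's problem (see \cite[\S6.6]{Rudin})
to divide a function by one linear functional.
The remainder is small near a circle on the unit sphere, and this smallness survives
passage to the limit in any weak-$*$ topology.
For $L_1[0,1]$, which is not smooth and whose ball has no extreme points, this is of no use.
Instead we write a function that vanishes to high order at the origin as a sum of two functions,
each small near one of two complementary subspaces.
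The device of capturing an ideal by a sum of two sets, each controlled in every weak-$*$ topology,
is due to Davidson and Wright \cite[Lemma~3.1]{DW}.
It reduces our problem to polynomials of fixed degree, where a theorem of
Godefroy and Talagrand \cite{GT} applies.

Homomorphisms between the algebras $\Hinf(B_X)$ are in general far from being
composition operators, even for Hilbert space \cite{DS}.
In the last section, we deduce from uniqueness of the predual that in the $L_p$ case
all isomorphisms are composition operators.

All preduals in this paper are isometric, and are regarded as subspaces of the dual.
A dual space has a \emph{strongly unique predual} if there is only one such subspace.
In that case, every linear isometry of it onto a dual space is weak-$*$ continuous.

\section{Background}\label{S:back}

Throughout, $X\ne\{0\}$ is a complex Banach space, $B=B_X$ is its open unit ball,
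$A=\Hinf(B)$, and $G=G^\infty(B)$ is the closed span of the point evaluations in $A^*$.
Then $A=G^*$ by \cite{Mu}, and on bounded sets $\sigma(A,G)$ is the topology of pointwise convergence.
Each $f\in A$ has a Taylor series $\sum_{n\ge0} f^{(n)}$, where $f^{(n)}$ is an $n$-homogeneous
polynomial and $\|f^{(n)}\|\le\|f\|$.
We say that $f$ \emph{vanishes to order} $\gamma$ if $f^{(n)}=0$ for all $n<\gamma$.

Fix any predual $E\subset A^*$, and an ultrafilter $\U$ on a set $I$.
A bounded family $(f_i)_{i\in I}$ in $A$ has a pointwise limit $\lim f_i$ along $\U$.
It also has a $\sigma(A,E)$ limit $\Lim f_i$ along $\U$.
Both have norm at most $\sup\|f_i\|$. Set
\[ \Delta(f_i) = \Lim f_i - \lim f_i . \]
This depends linearly on the family, and it is zero when the family lies in a finite dimensional subspace.
Suppose that $\Delta=0$ for every choice of $I$ and $\U$.
Then $\sigma(A,E)$ and $\sigma(A,G)$ agree on the unit ball, so $E=G$ by the Krein--Smulyan Theorem.
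Thus to prove that $A$ has a strongly unique predual, it suffices to show that $\Delta=0$.

We need two general facts, and we include their short proofs.
The first is a special case of the theorem of Blecher and Magajna \cite{BM} that multipliers of
a dual Banach space are weak-$*$ continuous.

\begin{lem}\label{L:module}
If $a\in A$ and $(f_i)$ is bounded, then $\Delta(af_i)=a\,\Delta(f_i)$.
In particular, $\|a\,\Delta(f_i)\|\le 2\sup_i\|af_i\|$.
\end{lem}

\begin{proof}
It is enough to show that $\Lim af_i=a\Lim f_i$.
Consider $A$ as a uniform algebra on its maximal ideal space $K$.
Let $\xi$ be a point of the Choquet boundary, so that the point mass at $\xi$ is the only
probability measure on $K$ which represents $\xi$ on $A$.
The functional $(f_i)\mapsto\xi(\Lim f_i)$ on $\ell_\infty(I,A)$ is unital and contractive.
So it extends to a state $\omega$ of the C*-algebra $\ell_\infty(I,C(K))$.
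On the constant families, $\omega$ is a representing measure for $\xi$.
Hence $\omega(|a-\xi(a)|^2)=0$.
By the Cauchy--Schwarz inequality, $\omega$ annihilates the family $((a-\xi(a))f_i)$.
That is, $\xi(\Lim af_i)=\xi(a)\,\xi(\Lim f_i)$.
The Choquet boundary norms $A$, and the result follows.
\end{proof}

The second is due to Godefroy and Talagrand \cite{GT}.

\begin{lem}\label{L:sums}
Let $(h_j)_{j\in J}$ be a family in $A$ whose finite subsums are uniformly bounded.
Then $\sum_j h_j$ converges unconditionally both in $\sigma(A,G)$ and in $\sigma(A,E)$,
and the two sums are equal.
\end{lem}

\begin{proof}
Write $s_F=\sum_{j\in F}h_j$ for finite $F\subset J$, and say $\|s_F\|\le C$.
Then $\sum|\phi(h_j)|<\infty$ for all $\phi\in A^*$.
So the bounded net $(s_F)$ has a $\sigma(A,G)$ limit $s$ and a $\sigma(A,E)$ limit $s'$.
Put $d=s-s'$.
We claim that $\|kd+s_F\|\le C$ for all finite $F$ and all integers $k\ge0$.
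This holds for $k=0$.
If it holds for $k$, then for finite sets $F\subset F'\subset F''$,
\[ \|kd+s_F+s_{F''}-s_{F'}\|\le C .\]
Closed balls are closed in both topologies.
Take the $\sigma(A,G)$ limit over $F''$, and then the $\sigma(A,E)$ limit over $F'$.
This gives $\|(k+1)d+s_F\|\le C$.
The claim follows, and it forces $d=0$.
\end{proof}

\begin{eg}
Let $X=\bC$. A bounded family in $\Hinf(\bD)$ has the form $f_i=f_i(0)+zg_i$ with $(g_i)$ bounded.
By Lemma~\ref{L:module}, $\Delta(f_i)=z\,\Delta(g_i)$.
Repeating this, we see that $\Delta(f_i)$ vanishes to every order.
This recovers Ando's Theorem.
\end{eg}

\begin{eg}\label{E:bad}
Uniqueness can fail. The following construction goes back to \cite{CCG,LZ}.
Let $X$ and $Y$ be C*-algebras.
Every bounded operator from $X$ to $X^*$ is weakly compact \cite{Ak}.
Consequently every bounded symmetric multilinear form on $X$ has a unique separately
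weak-$*$ continuous extension to $X^{**}$ \cite[\S8]{ACG}.
Extending the Taylor series term by term gives an isometric homomorphism $f\mapsto\tilde f$
of $\Hinf(B_X)$ into $\Hinf(B_{X^{**}})$ \cite{DG}.
The same is true for $Y$.

Given a surjective linear isometry $U:X^*\to Y^*$, define a contraction
$T:\Hinf(B_X)\to\Hinf(B_Y)$ by $Tf=\tilde f\circ U^*|_{B_Y}$.
By uniqueness of the extensions, $\widetilde{Tf}=\tilde f\circ U^*$.
So the map built in the same way from $U^{-1}$ is the inverse of $T$, and $T$ is an isometric isomorphism.
It agrees with $U$ on $X^*$.
Hence if $U$ is not weak-$*$ continuous, neither is $T$, and the predual of $\Hinf(B_X)$
is not strongly unique.

This applies to $X=c_0$ and $Y=c$, which have isometric duals but are not isometric.
It also applies when $X=Y$ is any infinite dimensional unital C*-algebra.
Indeed, $X^{**}\ne X$ is spanned by its unitaries, so there is a unitary $u\in X^{**}\setminus X$.
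Let $U^*$ be left multiplication by $u$.
Since $U^*1\notin X$, the map $U$ is not weak-$*$ continuous.
\end{eg}

\section{Smooth spaces}\label{S:smooth}

Call a unit vector $\zeta\in X$ a \emph{peak direction} if there is a nonconstant homogeneous
polynomial $p$ with $\|p\|=|p(\zeta)|=1$ such that
\[ \dist(x_n,\bC\zeta)\to0 \quad\text{whenever}\quad x_n\in B \text{ and } |p(x_n)|\to1 . \]
It follows that
\begin{equation}\label{E:peak}
 \ep_N:=\sup_{x\in B}\,|p(x)|^N\dist(x,\bC\zeta)\longrightarrow0 \quad\text{as } N\to\infty .
\end{equation}
On the disk $\bD\zeta$ we have $|p(\lambda\zeta)|=|\lambda|^{\deg p}$.
So the maximum principle gives
\begin{equation}\label{E:disk}
 |h(\lambda\zeta)|\le\|p^Nh\| \quad\text{for all } h\in A,\ \lambda\in\bD \text{ and } N\ge1 .
\end{equation}
We will often choose $\ell\in X^*$ with $\|\ell\|=\ell(\zeta)=1$, and use the inequality
\[ \|x-\ell(x)\zeta\|\le2\dist(x,\bC\zeta) .\]

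\begin{lem}\label{L:vanish}
Let $\zeta$ be a peak direction. Suppose that $r_i\in A$ satisfy
$|r_i(x)|\le C\dist(x,\bC\zeta)$ for all $x\in B$ and $i\in I$.
Then $\Delta(r_i)$ vanishes on $\bD\zeta$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:module}, $\|p^N\Delta(r_i)\|\le2C\ep_N$.
Now apply \eqref{E:peak} and \eqref{E:disk}.
\end{proof}

Say that $X$ has \emph{enough peak directions} if no homogeneous polynomial other than $0$
vanishes at every peak direction.
In this case, a function in $A$ which vanishes on all of the disks $\bD\zeta$ has zero Taylor series,
and so is zero.
The perturbation argument in the next lemma is familiar from the study of strong peak points \cite{CLS}.

\begin{lem}\label{L:enough}
If $X$ is locally uniformly convex or has the Radon--Nikodym property,
then it has enough peak directions.
\end{lem}

\begin{proof}
In the first case, every unit vector $\zeta$ is a peak direction with $p=\ell$.
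For if $|\ell(x_n)|\to1$, there are unimodular scalars $\omega_n$ with $\|\omega_nx_n+\zeta\|\to2$,
and hence $\omega_nx_n\to\zeta$.

In the second case, let $P\ne0$ be homogeneous of degree $k\ge1$.
Stegall's Theorem \cite{St} says that a bounded continuous real function on $\overline B$
has arbitrarily small linear perturbations which attain their maximum at a point
to which every maximizing sequence converges.
So there is an $x^*\in X^*$ with $\|x^*\|<\|P\|$ such that $|P|+\re x^*$ attains its maximum $M$
on $\overline B$ in this way, at a point $\zeta$.
Since $|P|$ is rotation invariant, $M$ is also the maximum of $|P|+|x^*|$, and $x^*(\zeta)\ge0$.
As $M\ge\|P\|>\|x^*\|$, we have $P(\zeta)\ne0$. By homogeneity, $\|\zeta\|=1$.

Choose $\ell$ as above, and put
\[ p=\frac1M\Big(P+\frac{P(\zeta)}{|P(\zeta)|}\,x^*\ell^{k-1}\Big) .\]
Then $M|p|\le|P|+|x^*|$ on $\overline B$, and $|p(\zeta)|=1$.
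If $|p(x_n)|\to1$, then suitable rotations of the $x_n$ form a maximizing sequence
for $|P|+\re x^*$, and so converge to $\zeta$.
Thus $\zeta$ is a peak direction at which $P$ does not vanish.
\end{proof}

The modulus of smoothness of $X$ is
\[ \rho(s)=\sup\big\{\tfrac12(\|x+sy\|+\|x-sy\|)-1 : \|x\|=\|y\|=1\big\} .\]
We call $X$ \emph{Dini smooth} if
\[ \kappa:=\int_0^1\frac{\rho(s)}{s^2}\,ds<\infty .\]
Since $\rho(s)/s$ is nondecreasing, such a space is uniformly smooth.
Hence it is reflexive, and has the Radon--Nikodym property.
The condition holds whenever $\rho(s)=O(s^r)$ for some $r>1$.
For $1<p<\infty$, commutative and noncommutative $L_p$ spaces satisfy this with
$r=\min\{p,2\}$ \cite[\S5]{PX}, and it passes to subspaces and quotients.

For $f\in A$, Leibenson's formula defines a holomorphic map $Lf:B\to X^*$ by
\[ Lf(x)=\int_0^1Df(tx)\,dt=\sum_{n\ge1}\frac1n\,Df^{(n)}(x) .\]
It satisfies
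\begin{equation}\label{E:Leib}
 f(x)-f(0)=Lf(x)\,x .
\end{equation}
The following estimate is classical for smooth convex domains in $\bC^n$; see \cite{Gr,Rudin}.
We check that it does not depend on the dimension.

\begin{lem}\label{L:Leib}
If $X$ is Dini smooth, then $\|Lf(x)\|\le(12+16\kappa)\|f\|$ for all $f\in A$ and $x\in B$.
\end{lem}

\begin{proof}
Assume that $\|f\|\le1$.
By Cauchy's estimate, $\|Df(y)\|\le2$ when $\|y\|\le\frac12$.
This takes care of the case $\|x\|\le\frac12$.
So let $x=r\xi$ where $\|\xi\|=1$ and $\frac12<r<1$.
By \eqref{E:Leib}, $|Lf(x)\xi|\le4$.

Choose $\ell\in X^*$ with $\|\ell\|=\ell(\xi)=1$, and let $v$ be a unit vector in $\ker\ell$.
For $\lambda\in\bC$ we have $\|\xi-\lambda v\|\ge1$, and therefore
$\|\xi+\lambda v\|\le1+2\rho(|\lambda|)$.
For $\frac12\le t<1$, let $s(t)$ be the largest $s\in(0,1]$ with $2\rho(s)\le1-t$.
If $|\lambda|\le s(t)$, then $\|t\xi+t\lambda v\|\le t(2-t)<1$.
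So Cauchy's estimate gives $|Df(t\xi)v|\le2/s(t)$.
Now $1/s(t)=1+\int_{s(t)}^1s^{-2}\,ds$, and $s(t)<s\le 1$ implies that $1-t<2\rho(s)$.
By Fubini's Theorem,
\[ \int_{1/2}^1\frac{dt}{s(t)}\le\frac12+2\kappa .\]
Hence
\[ |Lf(x)v|\le\frac1r\int_0^r|Df(t\xi)v|\,dt\le2(1+1+4\kappa)=4+8\kappa .\]
Any unit vector $u$ is the sum of $\ell(u)\xi$ and a vector in $\ker\ell$ of norm at most $2$.
The estimate follows.
\end{proof}

\begin{thm}\label{T:smooth}
If $X$ is Dini smooth, then $\Hinf(B_X)$ has a strongly unique predual.
\end{thm}

\begin{proof}
Fix a peak direction $\zeta$, and $\ell\in X^*$ with $\|\ell\|=\ell(\zeta)=1$.
Given a bounded family $(f_i)$, define
\[ g_i(x)=Lf_i(x)\,\zeta \quad\text{and}\quad r_i(x)=Lf_i(x)\big(x-\ell(x)\zeta\big) .\]
By \eqref{E:Leib}, $f_i=f_i(0)+\ell g_i+r_i$.
Lemma~\ref{L:Leib} shows that $(g_i)$ is a bounded family in $A$, and that $(r_i)$ satisfies
the hypothesis of Lemma~\ref{L:vanish}.
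Together with Lemma~\ref{L:module}, this yields
\[ \Delta(f_i)(\lambda\zeta)=\lambda\,\Delta(g_i)(\lambda\zeta) \quad\text{for all } \lambda\in\bD .\]
The same reasoning applies to $(g_i)$.
By induction, the function $\lambda\mapsto\Delta(f_i)(\lambda\zeta)$ is divisible by every power of $\lambda$.
So $\Delta(f_i)$ vanishes on $\bD\zeta$.
By Lemma~\ref{L:enough}, $X$ has enough peak directions. Therefore $\Delta(f_i)=0$.
\end{proof}

\section{Spaces that split}\label{S:split}

We now replace smoothness by a condition on a single decomposition of the space.
Say that $X$ \emph{splits} if $X=X_1\oplus X_2$ for nonzero closed subspaces $X_1$ and $X_2$,
and there is a number $1\le q<\infty$ with the following property.
Every $x\in B$ can be written as $x=za+wb$, where $a\in X_1$, $b\in X_2$, $|z|^q+|w|^q<1$ and
\begin{equation}\label{E:split}
 \|\lambda a+\mu b\|^q\le|\lambda|^q+|\mu|^q \quad\text{for all } \lambda,\mu\in\bC .
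\end{equation}

\begin{eg}\label{E:splits}
Any $\ell_q$ sum $X_1\oplus_qX_2$ of nonzero spaces splits, with $z$ and $w$ the norms of the two components of $x$.
In particular, $L_1(\mu)$ splits if its dimension is at least $2$.

The trace class $S_1$ splits with $q=2$.
Take a projection $e\ne0,1$, and let $X_1=eS_1$ and $X_2=e^\perp S_1$.
If $\|x\|_1<1$, factor $x=uv$ where $u$ and $v$ have Hilbert--Schmidt norm less than $1$.
Put $z=\|eu\|_2$ and $w=\|e^\perp u\|_2$.
Then $a=z^{-1}euv$ and $b=w^{-1}e^\perp uv$ satisfy \eqref{E:split} by H\"older's inequality.
(Take $a=0$ if $z=0$, and likewise for $b$.)
\end{eg}

Suppose that $X$ splits, and write $x=x_1+x_2$ with $x_j\in X_j$.
In the notation above, $\|x_1\|\le|z|$ and $\|x_2\|\le|w|$.
Also $\lambda x_1+\mu x_2\in B$ whenever $x\in B$ and $|\lambda|,|\mu|\le1$.
Integrating over the torus, we obtain for each $f\in A$ an expansion $f=\sum_{j,k\ge0}f^{(j,k)}$
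into polynomials such that
\[ f^{(j,k)}(\lambda x_1+\mu x_2)=\lambda^j\mu^kf^{(j,k)}(x) \quad\text{and}\quad \|f^{(j,k)}\|\le\|f\| .\]

\begin{lem}\label{L:two}
Suppose that $X$ splits. Let $m\ge1$, and put $\gamma=m/(2q)$.
There is a constant $C$ such that every $f\in A$ which vanishes to order $m$
is a sum $f=f'+f''$ of elements of $A$ satisfying
\[
 |f'(x)|\le C\|f\|\,(1-\|x_2\|^q)^{\gamma} \quad\text{and}\quad
 |f''(x)|\le C\|f\|\,(1-\|x_1\|^q)^{\gamma}
\]
for all $x\in B$.
\end{lem}

\begin{proof}
We first work on the domain
\[ \Omega=\{(u,v)\in\bC^2:|u|^{2q}+|v|^{2q}<1\} ,\]
which is the unit ball of a Dini smooth space.
Let $L_1F$ and $L_2F$ be the two coordinates of $LF$.
By Lemma~\ref{L:Leib}, $L_1$ and $L_2$ are bounded operators on $\Hinf(\Omega)$, say of norm at most $c$.
They annihilate constants and act on power series term by term, with
\[
 L_1(u^\alpha v^\beta)=\frac{\alpha}{\alpha+\beta}\,u^{\alpha-1}v^\beta \quad\text{and}\quad
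 L_2(u^\alpha v^\beta)=\frac{\beta}{\alpha+\beta}\,u^{\alpha}v^{\beta-1} .
\]
By \eqref{E:Leib}, $F=F(0)+uL_1F+vL_2F$.

For a word $\omega\in\{1,2\}^{2m}$, let $L_\omega$ be the corresponding product of these operators,
and let $n(\omega)$ be the number of $1$'s in $\omega$.
If $F$ vanishes to order $2m$, then $2m$ applications of the last identity give
\begin{equation}\label{E:words}
 F=\sum_\omega u^{n(\omega)}v^{2m-n(\omega)}L_\omega F .
\end{equation}
Let $\Theta F$ be the sum of those terms in which $n(\omega)\ge m$.
With $C=(2c)^{2m}$, we have
\begin{equation}\label{E:theta}
 |\Theta F(u,v)|\le C\|F\|\,|u|^m \quad\text{and}\quad |(F-\Theta F)(u,v)|\le C\|F\|\,|v|^m .
\end{equation}
Each term of \eqref{E:words} multiplies a monomial of degree at least $2m$ by a nonnegative number,
and these numbers add up to $1$.
Thus $\Theta$ multiplies $u^\alpha v^\beta$ by a number $\theta(\alpha,\beta)\in[0,1]$
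whenever $\alpha+\beta\ge2m$.

Now let $f\in A$ vanish to order $m$. Define
\[ f'=\sum_{j+k\ge m}\theta(2j,2k)\,f^{(j,k)} \quad\text{and}\quad f''=f-f' .\]
The series converges uniformly on $rB$ for each $r<1$. So $f'$ and $f''$ are holomorphic on $B$.
Given $x\in B$, write $x=za+wb$ as in the definition of splitting.
By \eqref{E:split}, the function
\[ F(u,v)=f(u^2a+v^2b)=\sum_{j+k\ge m}f^{(j,k)}(a+b)\,u^{2j}v^{2k} \]
belongs to $\Hinf(\Omega)$, and $\|F\|\le\|f\|$. It vanishes to order $2m$.
Choose $(u,v)\in\Omega$ with $u^2=z$ and $v^2=w$.
Comparing power series, we see that $f'(x)=\Theta F(u,v)$ and $f''(x)=(F-\Theta F)(u,v)$.
Finally,
\[ |u|^m=(|z|^q)^\gamma\le(1-|w|^q)^\gamma\le(1-\|x_2\|^q)^\gamma ,\]
and similarly $|v|^m\le(1-\|x_1\|^q)^\gamma$.
So the required estimates follow from \eqref{E:theta}.
\end{proof}

The next lemma shows that each of these two estimates leaves a trace on every weak-$*$ limit.

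\begin{lem}\label{L:order}
Suppose that $X$ splits, and let $\gamma>0$.
If $f_i\in A$ satisfy $|f_i(x)|\le C(1-\|x_2\|^q)^\gamma$ for all $x\in B$ and $i\in I$,
then $\Delta(f_i)$ vanishes to order $\gamma$.
The same is true with $x_1$ in place of $x_2$.
\end{lem}

\begin{proof}
Let $h=\Delta(f_i)$, and fix unit vectors $a\in X_1$ and $b\in X_2$.
By the Hahn--Banach Theorem in $X_2$, there is an $\ell\in X^*$ such that $\ell(b)=1$
and $|\ell(x)|\le\|x_2\|$ for all $x$.
For $0\le t\le1$, we have $1-t^q\le q(1-t)$ and $t^N\le e^{-N(1-t)}$.
So Lemma~\ref{L:module} gives
\[ \|\ell^Nh\|\le2C\sup_{0\le t\le1}t^N(1-t^q)^\gamma\le C'N^{-\gamma} ,\]
where $C'$ does not depend on $N$.

Let $N\ge2$, and consider the points $\lambda a+\mu b$ with $|\lambda|=1/(2N)$ and $|\mu|=1-1/N$.
They lie in $B$, and at these points $|\ell|^N=(1-1/N)^N\ge\frac14$.
Hence $|h|\le4C'N^{-\gamma}$ there.
Cauchy's estimate on this torus yields
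\[ |h^{(j,k)}(a+b)|\le4C'N^{-\gamma}(2N)^j(1-1/N)^{-k} .\]
Letting $N$ tend to infinity, we find that $h^{(j,k)}(a+b)=0$ whenever $j<\gamma$.
Since $a$ and $b$ were arbitrary, $h^{(j,k)}=0$ for $j<\gamma$.
In particular, $h^{(n)}=0$ for $n<\gamma$.
The last statement follows by symmetry.
\end{proof}

\begin{cor}\label{C:reduce}
Suppose that $X$ splits, and that $\Delta(P_i)=0$ for every $k\ge1$ and every bounded family
$(P_i)$ of $k$-homogeneous polynomials. Then $\Delta=0$.
\end{cor}

\begin{proof}
Let $(f_i)$ be bounded, and fix $m\ge1$.
The tails $t_i=f_i-\sum_{n<m}f_i^{(n)}$ form a bounded family, and they vanish to order $m$.
By hypothesis, $\Delta(f_i)=\Delta(t_i)$.
Decompose $t_i=t_i'+t_i''$ as in Lemma~\ref{L:two}.
By Lemma~\ref{L:order}, both $\Delta(t_i')$ and $\Delta(t_i'')$ vanish to order $m/(2q)$.
So $\Delta(f_i)$ does too. Since $m$ is arbitrary, $\Delta(f_i)=0$.
\end{proof}

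Polynomials of fixed degree satisfy a uniform Lipschitz estimate.
So for them, peak directions can be used without any smoothness.

\begin{thm}\label{T:split}
Suppose that $X$ splits, and that it is locally uniformly convex or has the Radon--Nikodym property.
Then $\Hinf(B_X)$ has a strongly unique predual.
\end{thm}

\begin{proof}
Let $(P_i)$ be a bounded family of $k$-homogeneous polynomials.
Fix a peak direction $\zeta$, and $\ell\in X^*$ with $\|\ell\|=\ell(\zeta)=1$.
Put $r_i=P_i-P_i(\zeta)\ell^k$, so that $\Delta(P_i)=\Delta(r_i)$.
The $P_i$ have a common Lipschitz constant $C$ on $B$. Hence
\[ |r_i(x)|=|P_i(x)-P_i(\ell(x)\zeta)|\le2C\dist(x,\bC\zeta) .\]
By Lemma~\ref{L:vanish}, $\Delta(P_i)$ vanishes on $\bD\zeta$.
Therefore $\Delta(P_i)=0$ by Lemma~\ref{L:enough}, and Corollary~\ref{C:reduce} applies.
\end{proof}

This covers $\ell_1$ and the trace class, both of which have the Radon--Nikodym property.
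It also has the following consequence, which applies even to $c_0$ and $C[0,1]$.

\begin{cor}
If $X$ is separable or has the Radon--Nikodym property, then it has an equivalent norm for which
$\Hinf(B_X)$ has a strongly unique predual.
\end{cor}

\begin{proof}
We may assume that $\dim X\ge2$. Let $Y$ be a closed hyperplane in $X$.
Then $X$ is isomorphic to $\bC\oplus_2Y$, which splits.
If $X$ has the Radon--Nikodym property, we are done.

If $X$ is separable, then by Kadec's Theorem \cite[Chapter~II]{DGZ}, $Y$ has an equivalent locally
uniformly convex real norm $|\cdot|$.
The complex norm $\big(\int_0^{2\pi}|e^{i\theta}y|^2\,d\theta\big)^{1/2}$ is again locally uniformly convex.
With this norm on $Y$, so is $\bC\oplus_2Y$.
\end{proof}

We now turn to $L_1(\mu)$, where the polynomials are handled by Lemma~\ref{L:sums}.

\begin{thm}\label{T:L1}
If $X=L_1(\mu)$, then $\Hinf(B_X)$ has a strongly unique predual.
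\end{thm}

\begin{proof}
We may assume that $\dim X\ge2$, so that $X$ splits. Fix $k\ge1$.
The $k$-fold projective tensor power of $X$ is isometrically an $L_1$ space.
So it is the predual of a commutative von Neumann algebra $\fM$.
Define $\Pi:\fM\to A$ by
\[ \Pi K(x)=\langle K,x\otimes\dots\otimes x\rangle .\]
This is a contraction, and it is continuous from the weak-$*$ topology of $\fM$
to the topology of pointwise convergence.

Let $(e_j)$ be a family of pairwise orthogonal projections in $\fM$ with sum $e$.
The finite subsums of $\sum\Pi e_j$ have norm at most $1$, and they converge pointwise to $\Pi e$.
By Lemma~\ref{L:sums}, $\phi(\Pi e)=\sum\phi(\Pi e_j)$ for every $\phi\in E$.
A bounded functional on a von Neumann algebra which is completely additive on projections
is weak-$*$ continuous \cite[Corollary~III.3.11]{Tak}.
Hence $\Pi$ is also continuous from the weak-$*$ topology of $\fM$ to $\sigma(A,E)$.

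By polarization, a bounded family of $k$-homogeneous polynomials has the form $P_i=\Pi K_i$,
where $(K_i)$ is bounded in $\fM$.
Let $K$ be the weak-$*$ limit of $(K_i)$ along $\U$.
Then $\Lim P_i=\Pi K=\lim P_i$.
So $\Delta(P_i)=0$, and Corollary~\ref{C:reduce} completes the proof.
\end{proof}

An infinite dimensional $L_\infty(\mu)$ is a unital C*-algebra.
Combining Example~\ref{E:bad} with Theorems~\ref{T:smooth}, \ref{T:split} and \ref{T:L1}
gives the full answer on the classical scales.

\begin{cor}\label{C:Lp}
Let $1\le p\le\infty$, and let $X=L_p(\mu)$ be infinite dimensional.
Then $\Hinf(B_X)$ has a strongly unique predual if and only if $p<\infty$.
The same is true for the Schatten classes $S_p$ on an infinite dimensional Hilbert space $H$,
where $S_\infty$ denotes $B(H)$.
\end{cor}

\section{Isometries}\label{S:isom}

For a holomorphic map $\phi:B_Y\to B_X$, write $C_\phi f=f\circ\phi$.
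We use two classical results.
First, a surjective linear isometry between unital uniform algebras has the form $f\mapsto u\,T_0f$,
where $T_0$ is an algebra isomorphism and $\|u\|=\|u^{-1}\|=1$ \cite{dLRW}.
In $\Hinf(B_Y)$, such a $u$ has modulus one on $B_Y$, and so is constant.
Second, two complex Banach spaces whose open unit balls are biholomorphic are linearly isometric \cite{KU}.

\begin{lem}\label{L:comp}
Suppose that $X$ has the bounded approximation property or is locally uniformly convex.
Let $Y$ be any complex Banach space, and let $T:\Hinf(B_X)\to\Hinf(B_Y)$ be a weak-$*$ continuous
surjective linear isometry.
Then $T=cC_\phi$, where $|c|=1$ and $\phi:B_Y\to B_X$ is biholomorphic.
\end{lem}

\begin{proof}
We may assume that $T$ is an algebra isomorphism. Note that $T^{-1}$ is also weak-$*$ continuous.
For $y\in B_Y$, the functional $x^*\mapsto(Tx^*)(y)$ is contractive, and is weak-$*$ continuous on
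the unit ball of $X^*$.
So it is evaluation at a point $\phi(y)$ of the closed unit ball of $X$.
The map $\phi$ is weakly holomorphic, and hence holomorphic.
If $\|\phi(y)\|=1$ for some $y$, choose $x^*$ with $\|x^*\|=x^*(\phi(y))=1$.
The maximum principle gives $Tx^*=1=T1$, which is absurd.
Thus $\phi$ maps $B_Y$ into $B_X$.
In the same way, there is a holomorphic map $\psi:B_X\to B_Y$ with $T^{-1}y^*=y^*\circ\psi$
for all $y^*\in Y^*$.

Let $S=T^{-1}C_\phi$. This is a unital contractive endomorphism of $A$ which fixes $X^*$,
and it preserves pointwise convergence of bounded nets.
We claim that $S$ fixes each $k$-homogeneous polynomial $P$.

If $X$ has the bounded approximation property, take a bounded net of finite rank operators $R_\alpha$
converging strongly to the identity.
Each $P\circ R_\alpha$ lies in the algebra generated by $X^*$, and this bounded net converges pointwise to $P$.
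So $SP=P$.

If $X$ is locally uniformly convex, take a unit vector $\zeta$ and $\ell\in X^*$ with
$\|\ell\|=\ell(\zeta)=1$.
Then $\zeta$ is a peak direction with $p=\ell$.
As in Theorem~\ref{T:split}, $r=P-P(\zeta)\ell^k$ is dominated by a multiple of $\dist(x,\bC\zeta)$.
By \eqref{E:peak},
\[ \|\ell^NSr\|=\|S(\ell^Nr)\|\le\|\ell^Nr\|\longrightarrow0 .\]
By \eqref{E:disk}, $Sr$ vanishes on $\bD\zeta$.
Thus $SP(\lambda\zeta)=\lambda^kP(\zeta)$ for $\lambda\in\bD$, and again $SP=P$.

Every $f\in A$ is the bounded pointwise limit of the Ces\`aro means of its Taylor series.
So $S$ is the identity, and $T=C_\phi$.
Now $y^*=T(y^*\circ\psi)=y^*\circ\psi\circ\phi$ for all $y^*\in Y^*$, whence $\psi\circ\phi$ is the identity.
It follows that $T(x^*\circ\phi\circ\psi)=x^*\circ\phi=Tx^*$ for all $x^*\in X^*$.
As $T$ is injective, $\phi\circ\psi$ is the identity as well.
\end{proof}

The spaces $L_p(\mu)$ and $S_1$ have the metric approximation property,
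and noncommutative $L_p$ spaces are uniformly convex for $1<p<\infty$ \cite[\S5]{PX}.
When the predual is strongly unique, the weak-$*$ continuity in Lemma~\ref{L:comp} is automatic.
This proves:

\begin{thm}
Let $X$ be $L_p(\mu)$ for $1\le p<\infty$, the trace class, or a noncommutative $L_p$ space for $1<p<\infty$.
Let $Y$ be any complex Banach space.
Then every linear isometry of $\Hinf(B_X)$ onto $\Hinf(B_Y)$ has the form $cC_\phi$,
where $|c|=1$ and $\phi:B_Y\to B_X$ is biholomorphic.
If there is such an isometry, then $X$ and $Y$ are linearly isometric.
\end{thm}

The lemma also sharpens Example~\ref{E:bad}.
Recall that $\Hinf(B_{c_0})$ is isometrically isomorphic to the algebra of bounded Dirichlet series
on the right half plane \cite{HLS}.

\begin{cor}
The algebra of bounded Dirichlet series has two preduals which are not isometric.
\end{cor}

\begin{proof}
By Example~\ref{E:bad}, $G^\infty(B_{c_0})$ and $G^\infty(B_c)$ have isometric duals.
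If they were themselves isometric, then Lemma~\ref{L:comp} would show that $c_0$ and $c$ are isometric.
\end{proof}

Two natural cases remain open.
One is that of a reflexive space which is not Dini smooth and does not split.
The other is that of the predual of a general von Neumann algebra.
Such a space splits, by the argument of Example~\ref{E:splits}, as soon as its dimension exceeds $1$.
So by Corollary~\ref{C:reduce}, what is missing there is only the case of polynomials of fixed degree.

\end{document}
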